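\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\uh}{{\underline{h}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}_{\uh}}
\newcommand{\cP}{\mathscr{P}_{\uh}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Path}{\mathrm{Path}^{\mathcal F}_{\uh}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
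\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Unitary modules and their BGG resolutions]{Unitary modules for cyclotomic Hecke algebras:\\ short proofs of the classification\\ and the BGG resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman, Norton and Simental classified the unitary simple modules of cyclotomic Hecke algebras at $q=\exp(2\pi\sqrt{-1}/e)$ and resolved them by Specht modules. We give short proofs of their three main theorems. The classification comes from reading a weight as a motion of beads on a circle. The resolution is built one kernel at a time from the branching rule, without Soergel diagrammatics.
\end{abstract}

\maketitle

\section*{Introduction}

Fix $e\geq2$ and integers $s_1\leq\dots\leq s_\ell<s_1+e$. Let $q$ be a primitive $e$th root of unity in a field $\Bbbk$, and let $\cH_n$ be the cyclotomic Hecke algebra with parameters $q$ and $q^{s_1},\dots,q^{s_\ell}$. Any list of powers of $q$ can be put in this form. A module is \emph{calibrated} if the Jucys--Murphy elements act diagonalisably. Over $\mathbb C$, it is \emph{unitary} if the affine braid group preserves a positive-definite Hermitian form on it.

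Bowman, Norton and Simental \cite{BNS} proved three theorems about these modules, and this paper reproves all three. From the representation theory of $\cH_n$ we import only general facts: the modular branching rule, which defines the labels of the simple modules $D(\la)$, and the cellular structure and branching rule of the Specht modules $S(\mu)$. They are stated in Sections \ref{sec:hecke} and \ref{sec:specht}. The proofs in \cite{BNS} rest on the same two theories.

\subsection*{First main result}

\begin{thmA}
Let $\Bbbk=\mathbb C$ and $q=\exp(2\pi\sqrt{-1}/e)$. A simple $\cH_n$-module is unitary exactly when it is calibrated.
\end{thmA}

The positivity estimate behind this is the one in \cite{BNS}, and in level one it goes back to Wenzl \cite{Wen}. We obtain the invariant form directly, whereas \cite{BNS} takes it from the theory of rational Cherednik algebras.

\subsection*{Second main result}
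The combinatorial terms below are defined in Section \ref{sec:comb}.

\begin{thmB}
For a simple $\cH_n$-module $D(\la)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\la$ is cylindric, and the reading word of its right border is increasing and has period at most $e$.
\item The tuple $\uh$ of heights of the components of $\la$ is admissible, and $\la$ lies in the fundamental alcove $\cF$.
\item $D(\la)$ is calibrated.
\end{enumerate}
In the setting of Theorem A, these conditions characterise the unitary simple modules.
\end{thmB}

The main implication is (iii)$\Rightarrow$(ii). In \cite{BNS} it is an induction through the crystal, with a case analysis of the ways in which a new box can spoil the border. We instead recover $\la$ from a single weight. The description of calibrated weights that we start from is well known \cite{Ram,Ruf,KR}. Letting such words move beads round a circle is an idea from the theory of the affine nil-Temperley--Lieb algebra \cite{Pos,BM}. What we add is that the cyclotomic relation forces the beads to start at the left ends of the rows of a multipartition.

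\subsection*{Third main result}
Here $\Bbbk$ is any field, $\cH_n$ is taken in its graded (quiver Hecke) form, and $t$ records the grading shift $\langle1\rangle$.

\begin{thmC}
Let $\uh$ be admissible and let $\la\in\cF$ be a multipartition of $n$. There is an exact sequence of graded modules
\[
\cdots\to C_1\to C_0\to D(\la)\to0,\qquad C_d=\bigoplus_{\mu\trianglerighteq\la,\ \ell(\mu)=d}S(\mu)\langle d\rangle ,
\]
whose differential is the alternating sum of the reflection homomorphisms, one for each covering relation of the Bruhat order on $\{\mu\trianglerighteq\la\}$. In particular
\[
[D(\la)]=\sum_{\mu\trianglerighteq\la}(-t)^{\ell(\mu)}[S(\mu)].
\]
The integral basis vectors of $S(\la)$ indexed by the paths inside $\cF$ map to a basis of $D(\la)$, whatever the field.
\end{thmC}

In \cite{BNS} this is deduced from two substantial theorems. One is the isomorphism of Bowman--Cox--Hazi \cite{BCH} between a truncated quiver Hecke algebra and a diagrammatic Bott--Samelson algebra. The other is the BGG resolution of Bowman--Hazi--Norton \cite{BHN} for the latter algebra. We use neither.

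Proving exactness by restriction and induction is the method of \cite{BHN} and of \cite{BNS1}, which treats components of equal height. There the differential has to be constructed first. Our observation is that restriction also \emph{produces} the differential: it shows that the kernel at each stage is a quotient of the next term (Proposition \ref{prop:main}). No relation of the quiver Hecke algebra has to be checked. For general links between syzygies, highest weight vectors and BGG resolutions, see \cite{BH,Dhi}.

\medskip
\noindent{\bf Structure of the paper.}
Section \ref{sec:comb} sets up the combinatorics of beads and paths. Theorems A and B are proved in Section \ref{sec:cal}, and Theorem C in Section \ref{sec:bgg}. All modules are finite-dimensional.

\section{Combinatorics}\label{sec:comb}

\subsection{Charges and multipartitions}
Let $\la=(\la^1,\dots,\la^\ell)$ be a multipartition, and put $s_0=s_\ell-e$ and $\la^0=\la^\ell$. The box $(r,c,m)$, in row $r$ and column $c$ of component $m$, has \emph{content} $s_m+c-r$. Its \emph{residue} is its content modulo $e$, and an \emph{$i$-box} is a box of residue $i$. One $i$-box is \emph{higher} than another if it has larger content, or the same content and smaller $m$. We write $\mu\trianglerighteq\la$ if some residue-preserving bijection from the boxes of $\mu$ to those of $\la$ fixes or lowers every box.

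We call $\la$ \emph{cylindric} if $\la^{m-1}_r\geq\la^m_{r+s_m-s_{m-1}}$ for $1\leq m\leq\ell$ and $r\geq1$. It is \emph{FLOTW} if, in addition, for each $c>0$ the last boxes of the rows of length $c$ miss some residue. The \emph{reading word} of the right border lists the contents of the last boxes of the rows, taking $\la^1,\dots,\la^\ell$ in turn, each from bottom to top. It has \emph{period at most $e$} if any two entries differ by less than $e$.

A tuple $\uh=(h_1,\dots,h_\ell)$ is \emph{admissible} if $0\leq h_m\leq s_m-s_{m-1}$ for all $m$ and $h:=\sum h_m<e$. Fix such a tuple; we ignore the trivial case $h=0$. The first $h_m$ rows of component $m$ are called \emph{allowed}. Let $\cP(n)$ be the set of multipartitions of $n$ that use only allowed rows.

\begin{lemma}\label{lem:low}
A box in an allowed row is higher than every box $(h_k+1,1,k)$ of the same residue.
\end{lemma}

\begin{proof}
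Let the first box have content $c$ and lie in component $m$, and put $c'=s_k-h_k$. Then $c>s_m-h_m\geq s_{m-1}\geq s_\ell-e\geq c'-e$, so $c\geq c'$. If $c=c'$, then $k\neq m$ and $s_k>s_{m-1}$, so $k>m$.
\end{proof}

\subsection{Beads and alcoves}
Number the allowed rows $1,\dots,h$, taking the components in the order $\ell,\dots,1$, each from top to bottom. The row lengths $\mu_a$ identify $\mu\in\cP(n)$ with a point of $\ZZ^h$. Let $\rho_a$ be the content of the first box of row $a$. For any $\mu\in\ZZ^h$, extend the indices to $a\in\ZZ$ and define $x_a$ by
\[
\mu_{a+h}=\mu_a,\qquad \rho_{a+h}=\rho_a-e,\qquad x_a=\mu_a+\rho_a .
\]
By admissibility, $(\rho_a)_{a\in\ZZ}$ is strictly decreasing. We picture a \emph{bead} labelled $a$ at position $x_a$. Whatever is done to bead $a$ is also done to its translates $a+kh$.

For $a<b$ with $a\not\equiv b\pmod h$, let $H_{ab}=H_{a+h,b+h}$ be the hyperplane $x_a=x_b$. Its \emph{near side} $x_a>x_b$ contains the origin, and its \emph{far side} is $x_a<x_b$. Reflection in $H_{ab}$ exchanges beads $a$ and $b$. These reflections generate the $\rho$-shifted action of the affine symmetric group $\widehat{\mathfrak S}_h$. A point is \emph{regular} if no two beads share a position. The \emph{length} of any point is
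\[
\ell(\mu)=\#\{\text{hyperplanes }H_{ab}\text{ with }x_a\leq x_b\}.
\]
The \emph{fundamental alcove} $\cF$ consists of the points of length $0$, that is, those with $x_1>\dots>x_h>x_1-e$.

Call $H_{a,a+1}$ a \emph{chamber wall} if $1\leq a<h$ and rows $a,a+1$ lie in the same component. A point of $\ZZ_{\geq0}^h$ is a multipartition exactly when it is on the near side of every chamber wall. This holds in particular for points in $\cF$. We write $\cF(n)=\cF\cap\cP(n)$.

\begin{lemma}\label{lem:border}
For a FLOTW multipartition $\la$, conditions (i) and (ii) of Theorem B are equivalent.
\end{lemma}

\begin{proof}
If the tuple $\uh$ of heights is admissible, the reading word is $(x_h-1,\dots,x_1-1)$ and the equivalence is clear. It remains to deduce admissibility from (i). Suppose that $h_m>g:=s_m-s_{m-1}$. Then $\la^{m-1}_1\geq\la^m_{g+1}>0$, and so
\[
s_{m-1}+\la^{m-1}_1-1\geq s_m+\la^m_{g+1}-(g+1).
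\]
For $m>1$ this says that the reading word is not increasing, and for $m=1$ that two of its entries differ by at least $e$. Hence $h_m\leq s_m-s_{m-1}$ for all $m$, and $h\leq e$. If $h=e$, the first boxes of the rows have consecutive contents, and so do the last boxes, in the same order. All $e$ rows then have the same length and end in distinct residues, so $\la$ is not FLOTW.
\end{proof}

\subsection{Paths}
A \emph{step} advances one bead $b$ from its position $p$ to $p+1$. Its residue is $p$ modulo $e$. A \emph{path} $\sT$ is a sequence of steps starting at the origin, and $\res\sT$ is its sequence of residues. Standard tableaux of shape $\mu\in\cP(n)$ are the paths to $\mu$ that avoid the chamber walls. Let $\Path(\la)$ be the set of paths to $\la$ that stay in $\cF$.

Using the positions just before a step, define
\[
u=\#\{a>b: x_a=p\},\qquad v=\#\{a>b:x_a=p+1\}.
\]
Thus $u$ counts the hyperplanes that the step leaves towards the near side, and $v$ counts those that it reaches from the far side. The \emph{degree} of the step is $u-v$, as in \cite{BCHM,BNS}. Summing over steps defines $u(\sT)$, $v(\sT)$ and $\deg\sT$. A step or path is \emph{outward} if $u=v=0$. Paths inside $\cF$ are outward.

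Suppose that there are $N$ beads at $p+1$ before the step. The length gains $1$ for each bead $a<b$ at $p+1$ and loses $1$ for each bead $a>b$ at $p$. So
\begin{equation}\label{eq:length}
\text{the step changes the length by }N-u-v .
\end{equation}

\begin{lemma}\label{lem:paths}\leavevmode
\begin{enumerate}[(a)]
\item Let $\sT$ be an outward path to $\mu$, and let $\sS\neq\sT$ be a path to $\nu$ with $\res\sS=\res\sT$. Then $u(\sS)\geq1$ and $\ell(\mu)-\ell(\nu)=u(\sS)+v(\sS)$.
\item For $n>0$, every $\mu\in\cP(n)$ is reached by an outward step from $\cP(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The residue sequence determines the number of beads in each position at each time, so the equality follows from \eqref{eq:length}. A step with $u=0$ moves the largest label in its position, so it is determined by its residue.

(b) Among the $b$ with $\mu_b$ maximal, there is one with $x_{b+1}\leq x_b-2$. Otherwise each such $b$ has $\mu_{b+1}=\mu_b$ and $\rho_{b+1}=\rho_b-1$, and going once round gives $h=e$. For this $b$, maximality gives $x_a\leq x_b-2$ for all $a>b$. So the last box of row $b$ is removable, and the step adding it is outward.
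\end{proof}

Fix one such step for each $\mu$. Iterating gives an outward standard tableau $\sT^\mu$ of shape $\mu$, whose initial segments are again of the form $\sT^\kappa$. Length never decreases along $\sT^\mu$, so $\sT^\la\in\Path(\la)$ for $\la\in\cF(n)$.

\subsection{Linkage classes}\label{sec:classes}
Divide $\cP(n)$ into \emph{classes} according to the multiset of residues of the boxes. Members of a class have the same number of beads in each position, so we may speak of regular classes.

\begin{lemma}\label{lem:class}
A regular class contains exactly one point $\la$ of $\cF$. The class lies in the orbit $\widehat{\mathfrak S}_h\cdot\la$, and it is the set of all multipartitions $\mu\trianglerighteq\la$.
\end{lemma}

\begin{proof}
Let $\mu\notin\cF$ be in the class. There are beads $a<b$ with $x_a<x_b$ and no bead in a position between them, and we may take $1\leq a\leq h$. Exchanging them crosses only the hyperplane $H_{ab}$, and so lowers the length by one. The result is a multipartition, because $x_a\geq\rho_a>\rho_b$. It is obtained by moving $x_b-x_a$ boxes from row $b$ (read modulo $h$) to row $a$. If $b>h$, their contents drop by a positive multiple of $e$. If $b\leq h$, they keep their contents and move to a later component. In both cases they are lowered. Repeating this, we reach some $\la\in\cF$ with $\mu\trianglerighteq\la$.

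The occupied positions determine a point of $\cF$ up to a shift of the labels, and a nontrivial shift changes $x_1+\dots+x_h$. So $\la$ is unique. Finally, any $\mu\trianglerighteq\la$ has the same residues as $\la$, and by Lemma \ref{lem:low} it contains no box $(h_k+1,1,k)$.
\end{proof}

Let $\Lambda\subseteq\cP(n)$ be a regular class and $i$ a residue. Each $\mu\in\Lambda$ has at most one removable $i$-box. When it has one, let $\bar\mu$ be the result of removing it. Let $\Lambda'$ consist of the elements of $\cP(n-1)$ whose multiset of residues is that of $\Lambda$ with one $i$ deleted.

Compared with $\Lambda$, a point $\kappa\in\Lambda'$ has one bead fewer in each position of residue $i+1$, and one more in each position of residue $i$. So the former positions are empty, and the latter hold one or two beads. Advancing such a bead gives a member of $\Lambda$. If $\Lambda'$ is nonempty, \eqref{eq:length} therefore leaves two cases.
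\begin{itemize}
\item[(R)] $\Lambda'$ is regular. Each $\kappa\in\Lambda'$ equals $\bar\mu$ for exactly one $\mu\in\Lambda$. The step from $\kappa$ to $\mu$ is outward, and $\ell(\mu)=\ell(\kappa)$.
\item[(W)] $\Lambda'$ is not regular. Each $\kappa\in\Lambda'$ equals $\bar\mu$ for exactly two $\mu\in\Lambda$, which we call $\kappa^+$ and $\kappa^-$. The step to $\kappa^+$ is outward, and $\ell(\kappa^+)=\ell(\kappa)$. The step to $\kappa^-$ has degree $1$, and $\ell(\kappa^-)=\ell(\kappa)-1$.
\end{itemize}

\begin{example}
Take $e=3$, $\ell=1$, $s_1=0$, $h=2$ and $\Lambda=\{(2,1),(3)\}$. For $i=1$ we are in case (R), with $\Lambda'=\{(1,1)\}$. For $i=2$ we are in case (W), with $\kappa=(2)$, $\kappa^+=(3)$ and $\kappa^-=(2,1)$.
\end{example}

\subsection{The crystal}
List the addable ($+$) and removable ($-$) $i$-boxes of a multipartition from lowest to highest, and repeatedly cancel adjacent pairs $-+$. The operator $\tilde e_i$ removes the box of the first surviving $-$, and $\tilde f_i$ adds the box of the last surviving $+$. Each gives $0$ if there is no such sign. We have $\tilde e_i\la=\kappa$ if and only if $\tilde f_i\kappa=\la$. The multipartitions of the form $\tilde f_\bi\varnothing:=\tilde f_{i_n}\cdots\tilde f_{i_1}\varnothing$ are exactly the FLOTW ones \cite{FLOTW}.

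\begin{lemma}\label{lem:crystal}
Let $\la\in\cF(n)$. If $\la$ has a removable $i$-box and $\bar\la\in\cF$, then $\tilde e_i\la=\bar\la$. Otherwise $\tilde e_i\la=0$. In all cases $\tilde e_i^2\la=0$.
\end{lemma}

\begin{proof}
There is at most one removable $i$-box, so $\tilde e_i^2\la=0$. Suppose that there is one, in row $b$. Then $\tilde e_i$ removes it unless some addable $i$-box is higher, and by Lemma \ref{lem:low} only allowed rows matter. If $\bar\la\in\cF$, then $\la$ has no bead at $x_b-1$, so no allowed row has an addable $i$-box. If $\bar\la\notin\cF$, then $x_{b+1}=x_b-1$. Since our box is removable, row $b+1$ (modulo $h$) is the top row of a component, so it has an addable $i$-box. That box is higher: it has the same content and an earlier component if $b<h$, and larger content if $b=h$.
\end{proof}

\section{Calibrated and unitary representations}\label{sec:cal}

\subsection{The cyclotomic Hecke algebra}\label{sec:hecke}
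The algebra $\cH_n$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and commuting invertible elements $X_1,\dots,X_n$. The remaining relations are
\[
(T_k-q)(T_k+1)=0,\quad T_kX_kT_k=qX_{k+1},\quad T_kX_j=X_jT_k\ \ (j\neq k,k+1),\quad \prod_{m=1}^\ell(X_1-q^{s_m})=0 .
\]
The eigenvalues of the $X_k$ are powers of $q$. A word $\bi\in(\ZZ/e\ZZ)^n$ is a \emph{weight} of a module $M$ if $(q^{i_1},\dots,q^{i_n})$ is a joint eigenvalue of $(X_1,\dots,X_n)$ on $M$. The generalised $q^i$-eigenspace of $X_n$ is an $\cH_{n-1}$-module $E_iM$, and the functor $E_i$ is exact. We use the modular branching rule in the following form, with $D(0)=0$; see \cite{Gro,Ari} and \cite[Proposition 5.20]{CR}.
\begin{itemize}
\item[(B1)] The simple modules $D(\la)$ are labelled by the FLOTW multipartitions of $n$, in such a way that $\soc E_iD(\la)\cong D(\tilde e_i\la)$.
\item[(B2)] If $\tilde e_i^2\la=0$, then $E_iD(\la)\cong D(\tilde e_i\la)$.
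\end{itemize}
By (B1), if $\la=\tilde f_\bi\varnothing$ then $\bi$ is a weight of $D(\la)$.

\begin{proposition}\label{prop:alcove}
Let $\la\in\cF(n)$. Then $\la=\tilde f_{\res\sT}\varnothing$ for every $\sT\in\Path(\la)$. The module $D(\la)$ is calibrated, and its weights are these words $\res\sT$, each with multiplicity one. No other simple module has the same set of weights.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:crystal}, and taking $\sT=\sT^\la$ shows that $\la$ is FLOTW. By the same lemma and (B2), $E_iD(\la)$ is $D(\bar\la)$ when $\bar\la$ exists and lies in $\cF$, and is zero otherwise. The nilpotent endomorphism $X_n-q^i$ of this module must vanish. By induction, $D(\la)$ is calibrated and has one weight vector for each $\sT\in\Path(\la)$. Their weights are distinct by Lemma \ref{lem:paths}(a). A simple module with these weights has label $\tilde f_\bi\varnothing$ for one of them, and this label is $\la$.
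\end{proof}

\subsection{From weights to beads}
Let $M$ be calibrated and let $w\in M$ be a nonzero vector of weight $\bi$. The relations give
\[
X_{k+1}T_k=T_kX_k+(q-1)X_{k+1},\qquad X_kT_k=T_kX_{k+1}-(q-1)X_{k+1}.
\]
In particular $(X_{k+1}-q^{i_k})T_kw=(q-1)q^{i_{k+1}}w$. As $X_{k+1}$ is diagonalisable, this forces $i_k\neq i_{k+1}$. The same two identities show that
\begin{equation}\label{eq:T}
T_kw=\gamma w+w',\qquad \gamma=\frac{q-1}{1-q^{i_k-i_{k+1}}},
\end{equation}
where $w'$ has the weight obtained from $\bi$ by exchanging $i_k$ and $i_{k+1}$. If $w'=0$, then $\gamma\in\{q,-1\}$, which means $i_{k+1}=i_k\pm1$. So \emph{exchanging neighbouring letters that do not differ by $\pm1$ takes weights of $M$ to weights of $M$}. The next lemma is standard \cite{Ram,Ruf,KR}.

\begin{lemma}\label{lem:alternate}
In a weight of a calibrated module, both $j-1$ and $j+1$ occur between any two occurrences of a letter $j$.
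\end{lemma}

\begin{proof}
Neighbouring letters differ, which settles the case $e=2$. Let $e>2$, and take an offending pair of letters $j$ as close together as possible, with no $j\mp1$ between them. By minimality there is no $j$ between them, and hence at most one $j\pm1$. Moving the pair together gives a weight with consecutive letters $j,j$ or $j,j\pm1,j$. The first is impossible. In the second case, say in places $k,k+1,k+2$, either exchange would create equal neighbours. So by \eqref{eq:T}, $T_k$ and $T_{k+1}$ act on a weight vector by $q$ and $-1$, in some order. The braid relation gives $-q^2=q$, contradicting $e>2$.
\end{proof}

\begin{proposition}\label{prop:beads}
Let $\bi$ be a weight of a calibrated $\cH_n$-module, with $n>0$. Then there are an admissible $\uh$, a multipartition $\mu\in\cF(n)$ with heights exactly $\uh$, and a path $\sT\in\Path(\mu)$ with $\res\sT=\bi$.
\end{proposition}

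\begin{proof}
For each $j$, the subword of $\bi$ formed by the letters $j-1$ and $j$ alternates, by Lemma \ref{lem:alternate}. Let $R\subseteq\ZZ/e\ZZ$ be the set of $j$ for which this subword begins with $j$. Put a bead on each element of $R$. Now read $\bi$, letting each letter $j$ move a bead from $j$ to $j+1$. Position $j$ is emptied by the letter $j$ and filled by the letter $j-1$. So every move is possible, beads never meet, and every bead moves at least once. Also $i_1+1\notin R$, so $|R|<e$.

Suppose that $j\in R$ and $j+1\notin R$. The first $j$ in $\bi$ is then preceded by neither $j-1$ nor $j+1$, so it can be moved to the front. Thus $q^j$ is an eigenvalue of $X_1$, and $j\equiv s_m$ for some $m$. Represent $R$ by integers in $(s_0,s_\ell]$. We have shown that $j\in R$ and $s_{m-1}<j<s_m$ imply $j+1\in R$. Hence
\[
R\cap(s_{m-1},s_m]=\{s_m-h_m+1,\dots,s_m\}\qquad(1\leq m\leq\ell)
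\]
for an admissible $\uh$. This says that $R=\{\rho_1,\dots,\rho_h\}$, and the motion of the beads is the required path.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{lem:border} gives (i)$\Leftrightarrow$(ii), and Proposition \ref{prop:alcove} gives (ii)$\Rightarrow$(iii). If $D(\la)$ is calibrated, write $\la=\tilde f_\bi\varnothing$ and apply Proposition \ref{prop:beads} to the weight $\bi$. Proposition \ref{prop:alcove} gives $\mu=\tilde f_\bi\varnothing=\la$, so (ii) holds. The last sentence of the theorem follows from Theorem A, which we prove next.
\end{proof}

\subsection{Unitarity}

\begin{proof}[Proof of Theorem A]
Commuting unitary operators are simultaneously diagonalisable, so unitary modules are calibrated.

Conversely, let $M$ be simple and calibrated. By (iii)$\Rightarrow$(ii), Proposition \ref{prop:alcove} applies to $M$. Since $|q|=1$, inverting the generators defines a conjugate-linear anti-automorphism of $\cH_n$. It makes the conjugate dual of $M$ into a simple module with the same weights, which is therefore isomorphic to $M$. So $M$ has a non-degenerate sesquilinear form for which all $T_k$ and $X_k$ are isometries. The weight spaces are mutually orthogonal lines, so $\langle w,w\rangle\neq0$ for every nonzero weight vector $w$. Scale the form so that one of these values is $1$.

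In \eqref{eq:T} we have $|\gamma|\leq1$, because no nontrivial $e$th root of unity is closer to $1$ than $q$. Moreover
\[
\langle w',w'\rangle=(1-|\gamma|^2)\langle w,w\rangle .
\]
Hence the weight vectors with $\langle w,w\rangle\in\mathbb R_{>0}$ span a nonzero submodule, which must be $M$. The form is therefore Hermitian and positive definite.
\end{proof}

\begin{remark}
It follows that an arbitrary module is unitary if and only if it is calibrated and semisimple. The simplicity hypothesis is implicit in \cite[Theorem A]{BNS} and cannot be dropped. For $e>2$, $n=2$ and $(s_1,s_2)=(0,1)$, the two-dimensional module induced from the character $(X_1,X_2)\mapsto(1,q)$ is calibrated but not semisimple.
\end{remark}

\section{Specht modules and BGG resolutions}\label{sec:bgg}

Fix an admissible $\uh$. If $e=2$, then $h=1$, every class has one element, and $S(\la)=D(\la)$ is one-dimensional. Theorem C is trivial in that case, so we assume $e>2$.

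\subsection{Specht modules}\label{sec:specht}
Let $\Bbbk$ be any field, and let $\cH_n$ now denote the graded cyclotomic quiver Hecke algebra. Weight spaces and the functors $E_i$ are defined by its idempotents $e(\bi)$. When $\Bbbk$ contains a primitive $e$th root of unity, this agrees with Section \ref{sec:hecke} by \cite{BK}. Duals are taken using the anti-involution that fixes the quiver Hecke generators. Duality preserves weights, negates degrees and commutes with $E_i$.

The Specht modules of Theorem C are those constructed in \cite[Section 1]{BCHM}, and we quote two facts from there. (To match conventions, transpose the diagrams, negate the residues, and reverse and rotate the components. The second fact is Proposition 1.26 in the arXiv numbering.)
\begin{itemize}
\item[(S1)] $\cH_n$ has a graded cellular quotient $\mathscr H_\uh(n)$, defined over $\ZZ$. Over $\Bbbk$ it is quasi-hereditary, and its standard modules are the cell modules $S(\mu)$, $\mu\in\cP(n)$. The module $S(\mu)$ has an integral basis $\{\psi_\sT\}$ indexed by the standard tableaux of shape $\mu$, where $\psi_\sT$ has weight $\res\sT$ and degree $\deg\sT$.
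\item[(S2)] $E_iS(\mu)$ is an $\mathscr H_\uh(n-1)$-module. It has a filtration with one factor $S(\mu-\square)\langle d\rangle$ for each removable $i$-box $\square$, where $d$ is the degree of the step from $\mu-\square$ to $\mu$.
\end{itemize}

From now on, all modules are modules for these quotients. We recall some general properties of graded cellular quasi-hereditary algebras (see \cite[Section 2]{HM}). The heads $L(\mu)$ of the $S(\mu)$ are absolutely simple, pairwise distinct and self-dual. They give all simple modules up to shift, and $[S(\mu):L(\mu)]=1$. If $P(\mu)$ is the projective cover of $L(\mu)$, the kernel of $P(\mu)\to S(\mu)$ is filtered by modules $S(\nu)$ with $\nu\neq\mu$ and $[S(\nu):L(\mu)]\neq0$.

For a general field, $D(\la)$ in Theorem C means $L(\la)$. We check below that this agrees with the labelling of Section \ref{sec:hecke}.

Write $M_\mu$ for the weight space of $M$ of weight $\res\sT^\mu$. Say that $M$ has \emph{depth $\geq d$} if all its composition factors $L(\mu)$ have $\ell(\mu)\geq d$. Homomorphism spaces include maps of all degrees.

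\begin{lemma}\label{lem:hw}\leavevmode
\begin{enumerate}[(a)]
\item $S(\nu)_\mu=0$ if $\nu\neq\mu$ and $\ell(\nu)\geq\ell(\mu)$. The space $S(\mu)_\mu$ is a line in degree $0$. It survives in $L(\mu)$, and so generates $S(\mu)$.
\item $\rad S(\mu)$ has depth $>\ell(\mu)$, and its composition factors are labelled by members of the class of $\mu$.
\item If $M$ has depth $\geq\ell(\mu)$, then evaluation at $\psi_{\sT^\mu}$ is an isomorphism $\Hom(S(\mu),M)\to M_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Everything except $L(\mu)_\mu\neq0$ follows from Lemma \ref{lem:paths}(a). If $L(\mu)_\mu=0$, then $L(\nu)_\mu\neq0$ for another composition factor $L(\nu)$ of $S(\mu)$, so $\ell(\nu)<\ell(\mu)$. By induction on length, $L(\nu)_\nu\neq0$. This contradicts $S(\mu)_\nu=0$.

(b) A composition factor $L(\nu)$ of $S(\mu)$ forces $S(\mu)_\nu\neq0$. Now apply (a).

(c) By (b), the kernel of $P(\mu)\to S(\mu)$ is filtered by modules $S(\nu)$ with $\ell(\nu)<\ell(\mu)$. These have no nonzero maps to $M$. So $\Hom(S(\mu),M)=\Hom(P(\mu),M)$ has dimension $[M:L(\mu)]$. By (a), this number is $\dim M_\mu$, and evaluation is injective.
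\end{proof}

\subsection{The resolution}
Let $\Lambda$ be a regular class and let $\la$ be its element in $\cF$. By Lemma \ref{lem:class}, the terms in Theorem C are
\[
C_d=\bigoplus_{\mu\in\Lambda,\ \ell(\mu)=d}S(\mu)\langle d\rangle .
\]
Given a residue $i$, define $C'_d$ in the same way from the set $\Lambda'$ of Section \ref{sec:classes}. By (S2), for $\mu\in\Lambda$ we have
\begin{equation}\label{eq:E}
E_iS(\mu)\langle\ell(\mu)\rangle\cong S(\bar\mu)\langle\ell(\bar\mu)\rangle\quad\text{with }\ell(\bar\mu)\geq\ell(\mu),
\end{equation}
or else $\bar\mu$ does not exist and $E_iS(\mu)=0$. So $E_i$ preserves ``depth $\geq d$'' for modules with composition factors in $\Lambda$. It kills all such modules if $\Lambda'$ is empty.

\begin{lemma}\label{lem:res}
In case (R), $E_iC_d\cong C'_d$ and $E_iL(\la)\cong L(\bar\la)$, where $\bar\la$ is the element of $\Lambda'$ in $\cF$. In case (W), $E_iC_d\cong C'_d\oplus C'_{d+1}$ and $E_iL(\la)=0=C'_0$.
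\end{lemma}

\begin{proof}
Only the claims about $E_iL(\la)$ are not immediate from \eqref{eq:E} and the description of the two cases. If $E_iL(\la)\neq0$, it is a self-dual quotient of $S(\bar\la)\langle\ell(\bar\la)\rangle$. Its head is $L(\bar\la)\langle\ell(\bar\la)\rangle$ and its socle is $L(\bar\la)\langle-\ell(\bar\la)\rangle$. As $L(\bar\la)$ occurs only once, the module is simple and $\ell(\bar\la)=0$, so we are in case (R). Conversely, in case (R) the module $E_i\rad S(\la)$ has depth $>0$. It is therefore a proper submodule of $S(\bar\la)$, and $E_iL(\la)\neq0$.
\end{proof}

The next proposition says that every partial resolution can be continued.

\begin{proposition}\label{prop:main}
Let $d\geq0$, and let
\[
0\to K\to C_{d-1}\to\dots\to C_0\to L(\la)\to0
\]
be an exact sequence of graded modules. Then there is a graded surjection $C_d\to K$ whose kernel has depth $>d$.
\end{proposition}

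\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We first claim that, for each residue $i$,
\begin{equation}\label{eq:claim}
E_iK\text{ is a quotient of }C'_d\text{ by a submodule of depth}>d .
\end{equation}
This is clear if $\Lambda'$ is empty. Otherwise apply $E_i$ to the sequence and use Lemma \ref{lem:res}. In case (R), the claim is the inductive hypothesis. For case (W), consider any surjection $C'_k\oplus C'_{k+1}\to C'_k$. It sends $C'_{k+1}$ into the radical, since the heads of $C'_k$ and $C'_{k+1}$ have no common factor. So it is an isomorphism on the summand $C'_k$, and its kernel projects isomorphically onto $C'_{k+1}$. Starting from $E_iL(\la)=C'_0$ and applying this for $k=0,\dots,d-1$ gives $E_iK\cong C'_d$. The claim follows.

Let $\mu\in\Lambda$ have $\ell(\mu)\leq d$, and let $i$ be the last residue of $\sT^\mu$. The last step is outward, so $\ell(\bar\mu)=\ell(\mu)$. By \eqref{eq:claim} and Lemma \ref{lem:hw}(a),
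\[
K_\mu=(E_iK)_{\bar\mu}\cong(C'_d)_{\bar\mu}\cong
\begin{cases}0&\text{if }\ell(\mu)<d,\\ \Bbbk\langle d\rangle&\text{if }\ell(\mu)=d.\end{cases}
\]
Thus $K$ has depth $\geq d$. Lemma \ref{lem:hw}(c) now gives a graded map $C_d\to K$ that is bijective on all these weight spaces. Its kernel and its cokernel $Q$ therefore have depth $>d$.

For every $i$, the module $E_iQ$ has depth $>d$. By \eqref{eq:claim} it is also a quotient of $C'_d$, whose head involves only labels of length $d$. Hence $E_iQ=0$ for all $i$, and $Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem C, apart from the form of the differential]
Apply Proposition \ref{prop:main} for $d=0,1,2,\dots$ in turn. This gives the resolution, which is finite because $\Lambda$ is finite. The character formula follows.

By Lemma \ref{lem:res} and induction, $L(\la)$ has one weight vector for each $\sT\in\Path(\la)$. Each such $\sT$ is outward, so by Lemma \ref{lem:paths}(a) the weight space of $S(\la)$ of weight $\res\sT$ is spanned by $\psi_\sT$. The images of these $\psi_\sT$ therefore form a basis of $L(\la)$. In the setting of Section \ref{sec:hecke}, the last claim of Proposition \ref{prop:alcove} now gives $L(\la)\cong D(\la)$.
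\end{proof}

\subsection{The differential}
For $\mu,\nu\in\cP(n)$, not necessarily regular, write $\nu\lessdot\mu$ if $\ell(\nu)=\ell(\mu)-1$ and $\nu$ is the reflection of $\mu$ in a hyperplane $H$ that has $\mu$ on its far side. The two points determine $H$. On a regular class, identified with a subset of $\widehat{\mathfrak S}_h$ by Lemma \ref{lem:class}, our length is the Coxeter length and $\lessdot$ is the covering relation of the Bruhat order.

For $\nu\lessdot\mu$, let $\sT^\mu_\nu$ be the path to $\nu$ obtained by reflecting the part of $\sT^\mu$ after its last point on $H$. It has the same residue sequence as $\sT^\mu$.

\begin{lemma}\label{lem:CP}
Let $\ell(\nu)=\ell(\mu)-1$. If $\nu\lessdot\mu$, then $\sT^\mu_\nu$ is a standard tableau, and $\Hom(S(\mu),S(\nu))$ is spanned by a map of degree $1$ sending $\psi_{\sT^\mu}$ to $\psi_{\sT^\mu_\nu}$. Otherwise $\Hom(S(\mu),S(\nu))=0$.
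\end{lemma}

The nonzero multiples of this map are the \emph{reflection homomorphisms}.

\begin{proof}
By Lemma \ref{lem:paths}(a), every path $\sS$ to $\nu$ with $\res\sS=\res\sT^\mu$ has $u(\sS)=1$ and $v(\sS)=0$. So $S(\nu)_\mu$ lies in degree $1$, and $L(\nu)_\mu=0$ by self-duality. Lemma \ref{lem:hw} gives
\[
\Hom(S(\mu),S(\nu))=\Hom(S(\mu),\rad S(\nu))\cong S(\nu)_\mu .
\]
It remains to find the standard tableaux among these paths $\sS$.

Stack the beads in each position with labels increasing upwards. An outward step moves the top bead of one stack to the top of the next. The path $\sS$ does this at every step but one. At that step it moves the second bead $a$, in place of the top bead $b$, to the top of the next stack. From then on, its stacks are those of $\sT^\mu$ with $a$ and $b$ exchanged. At the same step $\sT^\mu$ leaves $H_{ab}$ for the far side, and it never returns because $v(\sT^\mu)=0$. Hence $\nu\lessdot\mu$ and $\sS=\sT^\mu_\nu$.

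Conversely, let $\nu\lessdot\mu$. Since $u(\sT^\mu_\nu)=1$, the only hyperplane that $\sT^\mu_\nu$ leaves towards the near side is $H$. This is not a chamber wall, as $\mu$ is on its far side. The path ends at a multipartition, so it never meets a chamber wall.
\end{proof}

\begin{proposition}\label{prop:nonzero}
Let $\delta$ be the differential of any graded resolution $C_\bullet\to L(\la)$ with the terms above. Then its component $\delta^\mu_\nu\colon S(\mu)\to S(\nu)$ is nonzero whenever $\nu\lessdot\mu$.
\end{proposition}

The proof obtains a homomorphism by restriction from larger Specht modules, a device familiar from work on Carter--Payne maps \cite{EM,LM}.

\begin{proof}
We ignore gradings and use induction on $n$, and then on $\ell(\mu)$. Let $i$ be the last residue of $\sT^\mu$. Let $\kappa=\bar\mu$ and $\tau=\bar\nu$ be the penultimate points of $\sT^\mu$ and $\sT^\mu_\nu$. If $\kappa\in H$, then $\tau=\kappa$. Otherwise the last step of $\sT^\mu_\nu$ is outward and $\tau\lessdot\kappa$.

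In case (R) we have $\tau\lessdot\kappa$, and $E_i\delta^\mu_\nu$ is the corresponding component in the resolution $E_iC_\bullet$ of $L(\bar\la)$. It is nonzero by induction.

Now assume case (W), so that $\mu=\kappa^+$, and put $d=\ell(\mu)$. The proof of \eqref{eq:claim} shows that the component of $E_i\delta$ from $C'_d\subseteq E_iC_d$ to $C'_d\subseteq E_iC_{d-1}$ is an isomorphism. It is diagonal by Lemma \ref{lem:hw}(a). Hence $\delta^\mu_{\kappa^-}\neq0$, which settles the case $\tau=\kappa$.

So let $\tau\lessdot\kappa$ and $\nu=\tau^+$. For $\xi\in\Lambda'$, let $\hat\xi=\xi^+\cup\xi^-\in\cP(n+1)$ be obtained by advancing both beads. By \eqref{eq:length}, $\ell(\hat\xi)=\ell(\xi)$. Reflection in $H$ sends $\kappa^-$ to $\tau^-$ and $\hat\kappa$ to $\hat\tau$. Advancing beads into empty positions preserves strict inequalities between positions, so $\kappa^-$ and $\hat\kappa$ are on the far side of $H$. Thus $\tau^-\lessdot\kappa^-$ and $\hat\tau\lessdot\hat\kappa$.

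Lemma \ref{lem:CP} provides a nonzero map $\Phi\colon S(\hat\kappa)\to S(\hat\tau)$. By Lemma \ref{lem:paths}(a), a standard tableau with residue sequence $(\res\sT^\kappa,i,i)$ has shape $\hat\xi$ with $\ell(\xi)\leq\ell(\kappa)$. So this weight does not occur in $\rad S(\hat\kappa)$, which contains $\ker\Phi$. In other words, $E_i\Phi$ is injective on $(E_iS(\hat\kappa))_\mu$.

By (S2) there are exact sequences
\[
0\to S(\xi^-)\to E_iS(\hat\xi)\to S(\xi^+)\to0\qquad(\xi=\kappa,\tau);
\]
a filtration in the opposite order would split, by Lemma \ref{lem:hw}(c). The labels $\kappa^-$ and $\tau^+$ are distinct and have equal length, so $\Hom(S(\kappa^-),S(\tau^+))=0$. Therefore $E_i\Phi$ restricts to a map $\phi\colon S(\kappa^-)\to S(\tau^-)$ that is injective on $S(\kappa^-)_\mu$. In particular $\phi\,\delta^\mu_{\kappa^-}\neq0$. By induction and Lemma \ref{lem:CP}, $\delta^{\kappa^-}_{\tau^-}$ is a nonzero multiple of $\phi$.

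A Bruhat interval of length two has exactly two interior elements \cite[Section 2.7]{BB}. Between $\tau^-$ and $\mu$ these are $\kappa^-$ and $\nu$. So $\delta^2=0$ gives
\[
\delta^\nu_{\tau^-}\delta^\mu_\nu=-\delta^{\kappa^-}_{\tau^-}\delta^\mu_{\kappa^-}\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem C]
As in \cite{BGG}, attach signs $\epsilon(\mu,\nu)$ to the covering relations of the Bruhat order so that their product round each interval of length two is $-1$; see also \cite[Section 2.7]{BB}. Put $\varphi^\mu_\nu=\epsilon(\mu,\nu)\delta^\mu_\nu$. By Lemma \ref{lem:CP} and Proposition \ref{prop:nonzero}, each $\varphi^\mu_\nu$ is a reflection homomorphism, and
\[
\delta=\sum_{\nu\lessdot\mu}\epsilon(\mu,\nu)\,\varphi^\mu_\nu .
\]
Since $\delta^2=0$, every square formed by the maps $\varphi^\mu_\nu$ commutes.
\end{proof}

\begin{remark}
Exactness does not depend on how the reflection homomorphisms are normalised. Let $\delta'$ be any graded differential on $C_\bullet$ that is nonzero on each summand $S(\mu)$ with $\mu\neq\la$, such as the one in \cite{BNS}. Suppose that it is exact as far as a kernel $K\subseteq C_{d-1}$, as in Proposition \ref{prop:main}. By that proposition, $K$ is generated by the lines $K_\mu$ with $\ell(\mu)=d$. The image of $\delta'$ contains these lines, so it equals $K$. By induction on $d$, $(C_\bullet,\delta')$ is a resolution of $D(\la)$.
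\end{remark}

\end{document}
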